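\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bk}{{\bf k}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\head}[1]{\bigskip\par\noindent{\bf #1}\par\nopagebreak\noindent}

\begin{document}

\title{Exact stability range of the square vortex lattice\\
in $d$-wave superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vibration spectrum of the square vortex lattice is obtained in closed
form for the $d$-wave vortex interaction of Shiraishi, Kohmoto and Maki.
In the limit of large penetration depth we prove that every mode in the
Brillouin zone is stable if and only if $H_{cr}\le B\le H_u$. Here
$H_u/H_{cr}=(\varpi^4+3\pi^2)/(\varpi^4-3\pi^2)=4.353\cdots$ and $\varpi$ is
the lemniscate constant. The predicted stability for all $B>H_{cr}$
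therefore fails, and above $H_u$ no other Bravais lattice is a local minimum
of the free energy. The window persists at large finite penetration depth,
where we also prove nonlinear stability.
\end{abstract}

\maketitle

The stability of the Abrikosov lattice\cite{abr} is an old problem. Its
vibrations were calculated by Fetter, Hohenberg and Pincus\cite{fhp}, and by
Tkachenko\cite{tka}, who summed the spectrum for the logarithmic interaction
with elliptic functions. For isotropic vortices there are by now
mathematical stability theories\cite{math}, and proofs that the triangular
lattice is the ground state have appeared recently\cite{tri}.

In a $d$-wave superconductor with the field along the $c$ axis, the fourfold
anisotropy favors a square lattice tilted by $45^\circ$ from the $a$
axis\cite{wm,nonlocal}. Shiraishi, Kohmoto and Maki (SKM) derived a core
interaction proportional to $\cos4\theta/r^4$\cite{skm1} and expressed the
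resulting spectrum as lattice sums\cite{skm2}. From the long wavelength limit
of these sums they concluded that the square lattice is stable at all fields
above $H_{cr}\sim H_{c2}/\kappa$, where $\kappa$ is the Ginzburg-Landau
parameter. Later work gave the elastic moduli in related models\cite{mk,kd}.
It also showed that the square phase can be lost at high fields through
thermal fluctuations\cite{gk}, competing anisotropies\cite{nakai} or
paramagnetic depairing\cite{hi}. As far as we know, the range in which
{\it all} vibration modes of the square lattice are stable has not been
determined.

Here we determine this range exactly for the SKM interaction. First we sum
the spectrum in closed form. The squared frequency, multiplied by the
Abrikosov density, turns out to have a Fourier series with explicit and very
rapidly decreasing coefficients, and this allows us to fix its sign in the
whole zone. We confirm the lower field $H_{cr}$, but we find a second field
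$H_u=4.353H_{cr}$ at which a shear wave along the diagonal becomes unstable.
None of the mechanisms of Refs.~\cite{gk,nakai,hi} is needed. Second we
extend the proof to finite penetration depth. Finally we treat thermal
fluctuations, uniform deformations and dissipative motion.

\head{I. Vibration modes in closed form (hydrodynamic limit)}
We take the axes along the rows of the square lattice and measure lengths in
units of $d=\sqrt{\phi_0/B}$. The sites $\bl=(m,n)$ are identified with
$l=m+in$, and $\bq$ with $q=q_x+iq_y=|q|e^{i\chi}$. For
$\xi\ll d\ll\lambda$, where $\xi$ is the coherence length and $\lambda$ the
penetration depth, the interaction is\cite{skm1,skm2}
\begin{equation}
\phi(\br)=K_0(\mu r)-g\,\frac{\cos4\theta}{r^4},\qquad
\mu=\frac d\lambda,\qquad g=\epsilon a_2\kappa^2\frac{\xi^4}{d^4}.
\label{phi}
\end{equation}
Here $\epsilon\simeq0.1135(-\ln t)$, $t=T/T_c$ and $a_2\simeq5.454$. With
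$\varpi=\Gamma(1/4)^2/\sqrt{8\pi}=2.6220576$ we define
\begin{equation}
G=\sum_l{}'\,l^{-4}=\frac{\varpi^4}{15}=3.151212,\qquad
\rho=\frac{5G}{\pi^2}=1.596423,
\end{equation}
and we put $c=20g$ and
\begin{equation}
h=Gc=\left(\frac B{H_0}\right)^2,\qquad
H_0=\frac{H_{c2}}{\kappa\sqrt{\rho\epsilon a_2}}
\simeq1.006(-\ln t)^{-1/2}\frac{H_{c2}}\kappa .
\end{equation}

The dynamical matrix
$D_{ab}(\bq)=\sum_l'(1-\cos\bq\cdot\bl)\,\partial_a\partial_b\phi(\bl)$
has the eigenvalues $\omega_\pm=\eta\pm|F|$, where
\begin{eqnarray}
\eta&=&\tfrac12(D_{xx}+D_{yy})
=\frac{\mu^2}2\sum_l{}'(1-\cos\bq\cdot\bl)K_0(\mu|l|),\\
F&=&\tfrac12(D_{xx}-D_{yy})-iD_{xy}
=\sum_l{}'(1-\cos\bq\cdot\bl)
\left[\frac{\mu^2\bar l}{2l}K_2(\mu|l|)-\frac c{l^6}\right].
\label{Fsum}
\end{eqnarray}
Onsager's equation gives $\omega^2=\det D=\omega_+\omega_-$, with $\omega$ in
units of $\bar\kappa/2\pi d^2$ and $\bar\kappa$ the circulation
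quantum\cite{skm2}. We call a mode stable if $\omega_-\ge0$. The core term
$-g\,\re(x+iy)^{-4}$ is harmonic and does not contribute to $\eta$. Thus it
can stiffen one polarization only by softening the other.

Let $\bq\ne0$ lie in the zone $|q_x|,|q_y|\le\pi$, and let $\mu\to0$.
Poisson summation over the reciprocal vectors ${\bf K}$ gives
\[
\eta=\pi\mu^2\sum_{\bf K}\left[\frac1{K^2+\mu^2}
-\frac1{|\bq+{\bf K}|^2+\mu^2}\right]\to\pi .
\]
In Eq.~(\ref{Fsum}) the terms without the cosine cancel by fourfold symmetry.
The magnetic kernel tends to $l^{-2}$ and its gradient is $O(|l|^{-3})$
uniformly in $\mu$. After one summation by parts we may therefore pass to the
limit, and
\begin{equation}
F=-\sum_l{}'e^{i\bq\cdot\bl}\,(l^{-2}-c\,l^{-6}),
\label{Flim}
\end{equation}
where the first sum is defined by this summation by parts.

As in Ref.~\cite{tka} we use the Weierstrass function of the lattice. It
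satisfies
\begin{equation}
\sigma(z)=z-\frac G4z^5-\frac{5G^2}{224}z^9+\cdots,\qquad
\sigma(z+l)=s_l\,\sigma(z)\,e^{\pi\bar lz+\pi|l|^2/2},
\label{sigma}
\end{equation}
with $s_l=(-1)^{m+n+mn}$. Put $w=iq/2\pi$, so that
$e^{i\bq\cdot\bl}=e^{\pi(\bar lw-l\bar w)}$, and define
\begin{equation}
f(z)=\frac{\sigma(z+w)}{\sigma(w)}e^{-\pi\bar wz}=\sum_kf_kz^k,\qquad
f_k=\frac1{k!\,\sigma(w)}\sum_{j=0}^k\binom kj(-\pi\bar w)^{k-j}\sigma^{(j)}(w).
\label{fk}
\end{equation}
The ratio $\Theta=f/\sigma$ is Kronecker's function\cite{weil}. Both
$-\Theta'(z)$ and $\sum_le^{i\bq\cdot\bl}(z-l)^{-2}$ are multiplied by
$e^{i\bq\cdot\bl}$ under $z\to z+l$, and they have the same principal parts.
Their difference is bounded and entire, hence constant, and it vanishes
because $\bq\neq0$. Consequently $-\sum'e^{i\bq\cdot\bl}l^{-k}$ is the
coefficient of $z^{k-1}$ in $\Theta$. For $k=2$ and $6$ these coefficients
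are $f_2$ and $f_6+Gf_2/4$. The exact spectrum is
\begin{equation}
\omega^2=\pi^2-|F|^2,\qquad F=\alpha f_2-cf_6,\qquad \alpha=1-h/4 .
\label{exact}
\end{equation}

At small $q$, Eqs.~(\ref{sigma}) and (\ref{fk}) give
\begin{eqnarray}
f_2&=&-\pi\frac{\bar w}w+\frac{\pi^2}2\bar w^2-\frac52Gw^2+O(|w|^4),\nonumber\\
f_6+\frac G4f_2&=&-\frac{\pi^2}2G\bar w^2-\frac52G^2w^2+O(|w|^4).
\label{f6}
\end{eqnarray}
Comparison of the last line with the lattice sum shows that
$\sum'\bar l^2l^{-6}=\rho G$. We obtain
\begin{eqnarray}
F&=&\pi\frac{\bar q}q-\frac{1+h}8\bar q^2+\frac{\rho(1-h)}8q^2+O(|q|^4),
\label{Fsmall}\\
\omega_-&=&\frac{|q|^2}8\bigl[1+h-\rho(1-h)\cos4\chi\bigr]+O(|q|^4).
\label{long}
\end{eqnarray}
The bracket is nonnegative for all $\chi$ precisely when $h_1\le h\le h_2$,
where
\begin{equation}
h_1=\frac{\rho-1}{\rho+1}=0.229709,\qquad
h_2=\frac{\rho+1}{\rho-1}=4.353327 .
\label{h12}
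\end{equation}
At $h_1$ it vanishes on the axes, and at $h_2$ on the diagonals.

The corresponding bracket of SKM is $1+\rho h-(\rho-h)\cos4\chi$. In it the
two sums $\Lambda_4=G$ and $\Lambda_8=\rho G$ are interchanged. This has no
effect at $\chi=0$, but it reverses the sign of the core term at
$\chi=\pi/4$ and hides the second instability. The sign in Eq.~(\ref{long})
is easy to understand. A transverse wave along the diagonal moves second
neighbors sideways, and these sit at an angular {\it maximum} of the core
interaction.

\head{II. Stability in the whole Brillouin zone}
Our main result is that the necessary condition (\ref{h12}) is also
sufficient.

{\it In the limit $\mu\to0$ every mode of the square lattice is stable if and
only if $H_{cr}\le B\le H_u$, where}
\begin{equation}
H_{cr}=\sqrt{h_1}\,H_0\simeq0.482\,(-\ln t)^{-1/2}\frac{H_{c2}}\kappa,\qquad
H_u=\frac{\varpi^4+3\pi^2}{\varpi^4-3\pi^2}\,H_{cr}.
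\label{window}
\end{equation}
{\it In this range $\omega_->0$ at every $\bq\ne0$ in the zone, and}
\begin{equation}
\omega_-\gtrsim(h-h_1)(h_2-h)|q|^2 .
\label{gap}
\end{equation}

Here $\gtrsim$ means $\ge$ up to a positive constant factor independent of
$\bq$, $h$ and $\mu$. Set $\Delta_1=2q_xq_y$ and $\Delta_2=q_x^2-q_y^2$. It is
enough to prove that
\begin{equation}
\det D\gtrsim\frac{\Delta_i^2}{|q|^2}+|q|^4\qquad\mbox{at }h=h_i\quad(i=1,2).
\label{ends}
\end{equation}
Indeed ${\rm tr}\,D=2\pi$, so $\omega_-$ obeys the same bound. Since $D$ is
affine in $h$, its lowest eigenvalue is concave in $h$. Interpolating between
$h_1$ and $h_2$ and using $\Delta_1^2+\Delta_2^2=|q|^4$, we obtain
Eq.~(\ref{gap}).

We begin with the two lines on which the modes soften. For $\re a>0$ and
$k\ge2$ we have
\[
\sum_n(a+in)^{-k}=\frac{(2\pi)^k}{(k-1)!}\sum_{j\ge1}j^{k-1}e^{-2\pi ja}.
\]
We apply this to Eq.~(\ref{Flim}) along the rows $m=\pm j$ and the rows
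$m+n=\pm j$. On the latter $l=(1+i)(\pm j/2+iv)$ with $v\in{\bf Z}+j/2$. The
additive constants are fixed by Eq.~(\ref{Fsmall}). With
$\gamma=2\pi^4c/15$ we find
\begin{eqnarray}
F(s,0)&=&\pi+8\pi^2\sum_{j\ge1}A_j(1-\cos js),\quad
A_j=\sum_{k\ge1}(k-\gamma k^5)e^{-2\pi jk},\\
iF(s,s)&=&\pi+4\pi^2\sum_{j\ge1}B_j(1-\cos js),\quad
B_j=\sum_{k\ge1}\Bigl(k+\frac\gamma4k^5\Bigr)(-e^{-\pi})^{jk}.
\end{eqnarray}
By Eq.~(\ref{Fsmall}) the $s^2$ term is absent from the first series at $h_1$
and from the second at $h_2$. Thus $\sum j^2A_j=0$ at $h_1$ and
$\sum j^2B_j=0$ at $h_2$. In each case we can replace $1-\cos js$ by $-k_j$,
where
\[
k_j=j^2(1-\cos s)-(1-\cos js),\qquad
0\le k_j\le\frac{j^2(j^2-1)}6(1-\cos s)^2 .
\]
These bounds follow from $|T_j'|\le j^2$ and $|T_j''|\le j^2(j^2-1)/3$ for the
Chebyshev polynomials on $[-1,1]$. Note that $k_1=0$ and
$k_2=2(1-\cos s)^2$.

At $h_1$ we have $\gamma=0.94676$. For $j\ge2$ this gives
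$0<e^{-2\pi j}(1-\gamma-33e^{-2\pi j})\le A_j\le e^{-2\pi j}$, and therefore
\begin{equation}
16\pi^2A_2(1-\cos s)^2\le\pi-F(s,0)<0.01\qquad(h=h_1).
\label{axis}
\end{equation}
At $h_2$ we have $\gamma=17.942$, $B_2=0.01076$, and $|B_j|<5.5e^{-\pi j}$ for
$j\ge3$. Hence $\sum_{j\ge3}|B_j|j^2(j^2-1)/6<0.0062$, and
\begin{equation}
0.6(1-\cos s)^2\le\pi-iF(s,s)\le1.1(1-\cos s)^2\qquad(h=h_2).
\label{diag}
\end{equation}
In both cases $\pi^2-|F|^2\gtrsim s^4$ for $|s|\le\pi$.

To reach the rest of the zone we remove the singularity of $F$ at $q=0$.
Consider the entire function $M(w,w')=\sigma(w)\sigma(w')e^{-\pi ww'}$. By
Eq.~(\ref{sigma}) it is invariant under $(w,w')\to(w+l,w'+\bar l)$, so that
$M=\sum_lM_le^{\pi(\bar lw-lw')}$. Moreover
\[
M(w+l,w')=s_l\,e^{\pi|l|^2/2}e^{\pi(\bar lw-lw')}M(w,w').
\]
Comparing the constant terms gives $M_l=M_0s_le^{-\pi\nu/2}$, where
$\nu=|l|^2$. Thus
\begin{equation}
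N(\bq)=\frac{|\sigma(w)|^2e^{-\pi|w|^2}}{M_0}
=\sum_ls_l\,e^{-\pi\nu/2}e^{i\bq\cdot\bl}.
\end{equation}
This is the familiar series for the Abrikosov density\cite{brandt}, now as a
function of the wave vector. In the zone $|q|^2\gtrsim N\gtrsim|q|^2$.
Evaluating $M(w+z,\bar w+z')$ from its definition and from its Fourier
series, we find
\begin{equation}
N\sum_{j,k}f_j\bar f_k\,z^jz'^k
=\sum_ls_l\,e^{-\pi\nu/2}e^{i\bq\cdot\bl}\,e^{\pi(zz'+\bar lz-lz')}.
\end{equation}
In the last exponential the coefficient of $z^kz'^k$ is
$\pi^kL_k(\pi\nu)/k!$, with $L_k$ the Laguerre polynomial. The coefficient of
$z^6z'^2$ is $\pi^6\bar l^4(\pi^2\nu^2-12\pi\nu+30)/1440$. Then
Eq.~(\ref{exact}) yields
\begin{eqnarray}
\Pi(\bq)&\equiv&\frac{N\det D}{\pi^2}
=\sum_{m,n\in{\bf Z}}\Pi_{mn}\cos mq_x\cos nq_y,\label{Pi}\\
\Pi_{mn}&=&s_l\,e^{-\pi\nu/2}\left[1-\frac{\alpha^2}2L_2(\pi\nu)
+\frac{\pi^4\alpha c}{720}Q_l-\frac{\pi^4c^2}{720}L_6(\pi\nu)\right],
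\label{Pimn}
\end{eqnarray}
where $Q_l=(\pi^2\nu^2-12\pi\nu+30)\,\re l^4$. The three weights
$(\alpha^2/2,\ \pi^4\alpha c/720,\ \pi^4c^2/720)$ are
$(0.444222,\,0.009296,\,0.000719)$ at $h_1$ and
$(0.003901,\,-0.016509,\,0.258199)$ at $h_2$. Table~\ref{tab} lists all
coefficients with $\nu<16$, up to the symmetries of the square.

\begin{table}[t]
\caption{The terms of Eq.~(\ref{Pimn}), with $e_\nu=e^{-\pi\nu/2}$. Each entry
is accurate to $10^{-5}$. Useful checks are $\Pi(0,0)=0$ and
$\Pi(\pi,\pi)=N(\pi,\pi)=1.669$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrrrrr}
$(m,n)$&$e_\nu$&$e_\nu L_2$&$e_\nu Q_l$&$e_\nu L_6$&
$\Pi_{mn}(h_1)$&$\Pi_{mn}(h_2)$\\ \hline
(0,0)&1&1&0&1&0.55506&0.73790\\
(1,0)&0.20788&$-0.07242$&0.45120&$-0.05547$&$-0.24429$&$-0.21503$\\
(1,1)&0.04321&0.35318&1.02327&0.10679&0.10424&0.00263\\
(2,0)&0.00187&0.10238&1.10903&$-0.22080$&$-0.03314$&0.04017\\
(2,1)&0.00039&0.03609&$-0.23980$&$-0.02471$&0.01785&$-0.01059$\\
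(2,2)&0.00000&0.00093&$-0.08036$&0.17327&$-0.00128$&$-0.04341$\\
(3,0)&0.00000&0.00025&0.02878&0.09861&$-0.00009$&0.02594\\
(3,1)&0.00000&0.00007&0.00270&0.04790&0.00004&0.01241\\
(3,2)&0.00000&0.00000&$-0.00019$&0.00310&0.00000&0.00080
\end{tabular}
\end{ruledtabular}
\end{table}

For $\nu\ge16$ we have $0<L_k(\pi\nu)<(\pi\nu)^k/k!$ for $k=2,6$, and
$|Q_l|\le\pi^2\nu^4$. Hence $|\Pi_{mn}|\le0.35\,\nu^6e^{-\pi\nu/2}$ at both
end points, and
\begin{equation}
\sum_{\nu\ge16}\nu^2|\Pi_{mn}|<0.14 .
\label{tail}
\end{equation}
The shells $\nu=16,17,18,20$ contribute less than $0.074$, $0.050$, $0.009$
and $0.002$, and all the others together less than $0.001$.

Let $h=h_1$. Since $\Pi(0,0)=0$, we can write
\[
\Pi(q_x,q_y)=\Pi(q_x,0)+\Pi(0,q_y)
+\sum_{m,n}\Pi_{mn}(1-\cos mq_x)(1-\cos nq_y).
\]
In the sum we keep the four terms of type $(1,1)$ and drop the positive terms
$(2,1)$ and $(3,1)$. For the rest we use $1-\cos ms\le m^2(1-\cos s)$, and in
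the tail also $m^2n^2\le\nu^2/4$. The sum is then at least
$(1-\cos q_x)(1-\cos q_y)$ times
\[
4(0.10423)-64(0.00129)-288\times10^{-5}-0.14/4>0.29 .
\]
Together with Eq.~(\ref{axis}) this gives $\Pi\gtrsim|q|^6+\Delta_1^2$, which
is Eq.~(\ref{ends}) for $i=1$.

Let $h=h_2$. Write $\cos q_x=x+y$ and $\cos q_y=x-y$, so that $|x|+|y|\le1$.
Then $\Pi$ is even in $y$, and
\[
\Pi(q_x,q_y)=\Pi(s,s)+y^2W,\qquad\cos s=x .
\]
Expanding $T_m(x+y)T_n(x-y)$ we obtain
\begin{eqnarray}
W&=&-4\Pi_{11}+8\Pi_{20}-16x\Pi_{21}+16(y^2-1-2x^2)\Pi_{22}+48x\Pi_{30}
\nonumber\\
&&+8(3-4y^2)\Pi_{31}+16x(4y^2-3-8x^2)\Pi_{32}+W_{\rm tail}.
\end{eqnarray}
The Chebyshev bounds give
$|\partial_y^2(T_mT_n)|\le(m^4+6m^2n^2+n^4)/3\le2\nu^2/3$. The tail of the
series is even in $y$, so Taylor's theorem and Eq.~(\ref{tail}) give
$|W_{\rm tail}|<0.047$. By Table~\ref{tab} the other terms add up, within
$0.01$, to
\[
W_0=1.303+1.376x+1.389x^2-0.102x^3-(1.092-0.051x)y^2 .
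\]
For $x\ge0$ clearly $W_0\ge0.211$. For $x<0$ we use $y^2\le(1-|x|)^2$ and find
$W_0\ge0.211+0.757|x|+0.297x^2$. Therefore $W>0.15$ everywhere. With
Eq.~(\ref{diag}) this gives $\Pi\gtrsim(1-x)^3+y^2$. Now $1-x\gtrsim|q|^2$ in
the zone and $|y|\gtrsim|\Delta_2|$ near the origin, so
$\Pi\gtrsim|q|^6+\Delta_2^2$. This is Eq.~(\ref{ends}) for $i=2$, and the
proof is complete.

\head{III. Finite penetration depth}
The limits $\mu\to0$ and $q\to0$ do not commute, and the modes at the edges of
the window are very soft. Finite $\mu$ therefore needs a separate argument.
Expanding the lattice sums at fixed $\mu>0$, we find for the transverse
diagonal element of $D$
\begin{equation}
D_T=\frac{|q|^2}8\bigl[P+h-(R-\rho h)\cos4\chi\bigr]+O(|q|^4),
\label{DT}
\end{equation}
where
\[
P=\mu^2\sum_l{}'|l|^2\Bigl[K_0(\mu|l|)-\tfrac12K_2(\mu|l|)\Bigr],\qquad
R=\frac{\mu^2}2\sum_l{}'\frac{\re l^4}{|l|^2}K_2(\mu|l|).
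\]

{\it There is $\mu_0>0$ such that for $0<\mu<\mu_0$ every mode is stable if
and only if}
\begin{equation}
h_1(\mu)\equiv\frac{R-P}{\rho+1}\le h\le h_2(\mu)\equiv\frac{R+P}{\rho-1}.
\label{windowmu}
\end{equation}
{\it Moreover $h_i(\mu)=h_i+O(\mu^2)$, and Eq.~(\ref{gap}) holds with
$h_i(\mu)$ in place of $h_i$.}

Necessity follows from Eq.~(\ref{DT}). For sufficiency we split
$K_0(\mu r)=\int_0^\infty e^{-\mu^2s-r^2/4s}\,ds/2s$ at $s=1$. The part $s<1$
contributes an entire function of $\bq$ and $\mu^2$ to $D$. The part $s>1$
has the Fourier transform $2\pi e^{-(k^2+\mu^2)}/(k^2+\mu^2)$, and after
Poisson summation only the term ${\bf K}=0$ is singular in the zone. Thus
\[
\eta=\frac{\pi|q|^2}{|q|^2+\mu^2}+\eta_1,\qquad
F=\frac{\pi\bar q^2}{|q|^2+\mu^2}+F_1,
\]
with $\eta_1,F_1=O(|q|^2)$. The functions $\eta_1$ and $qF_1$ are real
analytic in $(\bq,\mu^2,h)$ for $\bq$ near the closed zone and $\mu^2$ near
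$0$. For the core part of $F_1$ this follows from Eq.~(\ref{fk}), because
$\sigma(w)/w$ has no zeros there. The singular terms are purely longitudinal.
Hence $P$ and $R$ are analytic in $\mu^2$, and by Eq.~(\ref{long}) they equal
$1$ and $\rho$ at $\mu=0$.

Now put $h=h_i(\mu)$ and consider
\begin{eqnarray}
\Psi_\mu&\equiv&|q|^2(|q|^2+\mu^2)\det D\nonumber\\
&=&2\pi|q|^2\bigl[|q|^2\eta_1-\re(q^2F_1)\bigr]
+(|q|^2+\mu^2)\bigl(|q|^2\eta_1^2-|qF_1|^2\bigr).
\end{eqnarray}
This function is jointly analytic in $\bq$ and $\mu^2$, has the symmetry of
the square, and is $O(|q|^6)$. Its terms of degree six are therefore a
combination of $|q|^6$ and $|q|^2\Delta_i^2$. On the line $\Delta_i=0$ the
longitudinal and transverse modes decouple by reflection symmetry, and
$D_T=O(|q|^4)$ by the choice of $h$. Thus $\Psi_\mu=O(|q|^8)$ on this line, and
the term $|q|^6$ is absent for every $\mu$. It follows that in the whole zone
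\[
|\Psi_\mu-\Psi_0|\le C\mu^2\bigl(|q|^2\Delta_i^2+|q|^8\bigr)
\]
with a constant $C$. But $\Psi_0\gtrsim|q|^2\Delta_i^2+|q|^8$ by
Eq.~(\ref{ends}), so the same lower bound holds for $\Psi_\mu$ when $\mu$ is
small. Since $0<{\rm tr}\,D\le C'|q|^2/(|q|^2+\mu^2)$, we get
$\omega_-\gtrsim\Delta_i^2/|q|^2+|q|^4$. Concavity in $h$ finishes the proof
as before.

In the window $\mu^2=2\pi H_{c2}/\kappa^2B=O(1/\kappa)$ at fixed $t$. The
relative corrections to Eq.~(\ref{window}) are thus of order $1/\kappa$.

\head{IV. Thermal fluctuation and uniform deformation}
We return to $\mu\to0$. Let $\varepsilon\phi$ be the energy of two vortices,
and let $h_1<h<h_2$. By Eq.~(\ref{gap}) the harmonic fluctuation is singular
only at $\bq=0$. With an infrared cutoff $q_0$, the angular integral of
Eq.~(\ref{long}) gives
\begin{eqnarray}
\langle|\bu|^2\rangle&=&\frac{k_BT}\varepsilon\int_{|q|>q_0}
\frac{d^2q}{(2\pi)^2}\left(\frac1{\omega_+}+\frac1{\omega_-}\right)\nonumber\\
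&=&\frac{4k_BT}{\pi\varepsilon}
\frac{\ln(1/q_0)}{\sqrt{(\rho^2-1)(h-h_1)(h_2-h)}}+O(1)
\end{eqnarray}
as $q_0\to0$ at fixed $h$. The inverse square root found by SKM at $H_{cr}$
thus appears at $H_u$ as well.

A shear wave always contains a local rotation, and this costs energy in a
crystal. As Miranovi\'c and Kogan pointed out\cite{mk} (see also
Ref.~\cite{kd}), a uniform change of the unit cell has its own modulus. For
completeness we evaluate it in the present model. Take
$l\to e^{i\varphi}[\,l\cosh(s/2)+e^{2i\psi}\bar l\sinh(s/2)]$. The magnetic
energy is isotropic, so it equals that of a simple shear of size $s$ with
$\chi=\psi+\pi/4$, which we read off from Eq.~(\ref{DT}). The core energy
$-(g/2)\re\sum'l^{-4}$ is expanded with $\sum'\bar l^2l^{-6}=\rho G$. To
second order the energy per vortex changes by
\begin{equation}
\delta{\cal E}=\frac h5\varphi^2
+\frac{s^2}{16}\Bigl[1+\frac h5+\rho(1-h)\cos4\psi\Bigr].
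\end{equation}
This is positive for $(\rho-1)/(\rho+\frac15)<h<(\rho+1)/(\rho-\frac15)$, that
is for $1.202<B/H_{cr}<2.845$. This interval lies inside the window
(\ref{window}), so by Sec.~II no vibration of any wavelength preempts the
uniform instabilities. In the remaining parts of the window the lattice is
stable against all vibrations but not against a change of its unit cell.

Above the window no other lattice takes over.

{\it For $\mu\to0$ and $B\ge H_u$, no Bravais lattice is a local minimum of
the energy with respect to its shape and orientation.}

Up to a reflection, a lattice of unit density is
$e^{i\varphi}\tau_2^{-1/2}({\bf Z}+\tau{\bf Z})$ with $\tau=\tau_1+i\tau_2$,
$0\le\tau_1\le1/2$ and $|\tau|\ge1$. Put $p=e^{-2\pi\tau_2}<0.00434$ and
$\sigma_k(n)=\sum_{j|n}j^k$. By Kronecker's limit formula\cite{weil} the
energy per vortex is, up to a constant,
\[
{\cal E}=\frac{\pi\tau_2}{12}-\frac{\ln\tau_2}4
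+\sum_{n\ge1}\sigma_{-1}(n)p^n\cos2\pi n\tau_1
-\frac{\gamma\tau_2^2}{240}\re\bigl(e^{-4i\varphi}E_4\bigr),
\]
where $E_4=1+240\sum\sigma_3(n)e^{2\pi in\tau}$ and $\gamma>17.9$. The only
zero of $E_4$ in this domain is the simple zero at the triangular lattice.
There the magnetic energy is stationary and the core energy is not, so it is
not a minimum. Elsewhere, minimizing over $\varphi$ replaces the real part by
$|E_4|$.

In the manner of Montgomery\cite{mont} we first vary $\tau_1$. We have
$|E_4|<2.1$ and $|E_4|^2=C_0+2\sum_{j\ge1}C_j\cos2\pi j\tau_1$. Here
$C_1\ge240p$, and $0<C_j\le(9p)^{j-1}C_1$ because
$\sigma_3(n+1)\le9\sigma_3(n)$. Using $|\sin jx|\le j|\sin x|$ and
$\sum_{j\ge2}j^2(9p)^{j-1}<0.18$, we find
\[
\frac{\partial{\cal E}}{\partial\tau_1}\ge
2\pi p\,(0.39\gamma\tau_2^2-1.03)\sin2\pi\tau_1>0
\]
for $0<\tau_1<1/2$ and $\tau_2\ge\sqrt3/2$. A local minimum must therefore
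have $\tau_1=0$ and $\tau_2\ge1$. There, with $X=2\pi n\tau_2$,
\[
\Bigl(\tau_2\frac\partial{\partial\tau_2}\Bigr)^2{\cal E}
=\frac{\pi\tau_2}{12}-\frac{\gamma\tau_2^2}{60}
+\sum_{n\ge1}(X-1)e^{-X}\bigl[\sigma_{-1}(n)X
-\gamma\tau_2^2\sigma_3(n)(X-4)\bigr].
\]
Every bracket is negative and $\gamma>5\pi$. The second derivative is thus
negative, and there is no local minimum.

\head{V. Time dependent Ginzburg-Landau motion}
Let $E$ be the change of the interaction energy caused by the displacements
$\bu_l$. Following Ref.~\cite{skm2}, we describe the time dependent
Ginzburg-Landau dynamics with a Hall term by
\begin{equation}
\dot\bu_l=-(A+A'\,\hat{\bf z}\times)\frac{\partial E}{\partial\bu_l},
\qquad A\ge0,\quad A^2+A'^2>0 .
\label{motion}
\end{equation}
The hydrodynamic limit is $A=0$. The growth rate $\Gamma$ of a small plane
wave satisfies
\[
\Gamma^2+A(\omega_++\omega_-)\Gamma+(A^2+A'^2)\omega_+\omega_-=0 .
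\]
A root with positive real part exists precisely when $\omega_-<0$. The
windows (\ref{window}) and (\ref{windowmu}) are therefore independent of the
damping and of the Hall angle.

The bound (\ref{gap}) also controls the full nonlinear motion. For square
summable displacements let $\|\nabla\bu\|^2$ be the sum of
$|\bu_l-\bu_{l'}|^2$ over nearest neighbor bonds.

{\it Let $0<\mu<\mu_0$ and $h_1(\mu)<h<h_2(\mu)$. There are $\delta,C>0$ such
that every square summable initial displacement with
$\|\nabla\bu\|<\delta$ gives a solution of Eq.~(\ref{motion}) for all later
times, along which $\|\nabla\bu\|$ never exceeds $C$ times its initial
value.}

Summing along lattice paths gives
$\sum_l|\bu_{l+k}-\bu_l|^2\le2|k|^2\|\nabla\bu\|^2$. For small
$\|\nabla\bu\|$ every separation $\bk$ thus changes by less than $|k|/2$, and
we can expand $\phi$ about it. The linear terms exert no force and are omitted
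from $E$. The quadratic terms lie between two positive multiples of
$\|\nabla\bu\|^2$, by Eq.~(\ref{gap}) and $\omega_+=O(|q|^2)$. Since
$\partial^3\phi=O(r^{-7})$ at fixed $\mu$, the remainder is at most a constant
times $\|\nabla\bu\|^3\sum'|k|^{-4}$. Hence $E$ is comparable to
$\|\nabla\bu\|^2$. In the same way the force is Lipschitz in $\bu$ and bounded
by a constant times $\|\nabla\bu\|$, both in the $\ell^2$ norm. Finally
$dE/dt=-A\sum_l|\partial E/\partial\bu_l|^2\le0$. The solution therefore
stays in the region where these estimates hold, and it continues for all time.

\head{Concluding Remarks}
We have solved the vibration problem of the square vortex lattice for the
interaction (\ref{phi}). For $d\ll\lambda$ the lattice is stable against all
vibrations exactly when
$0.48\le\kappa(-\ln t)^{1/2}B/H_{c2}\le2.10$, to the accuracy shown, and the
first unstable mode at either end is a long shear wave. For large $\kappa$
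both ends lie far below $H_{c2}$, in the regime $\xi\ll d\ll\lambda$ for which
the interaction was derived. Thus this interaction does not support a square
lattice over most of the $B$-$T$ plane. A square lattice observed above $H_u$
must be stabilized by terms that Eq.~(\ref{phi}) leaves out.

Our results concern straight vortices and local stability. The interaction is
unbounded below at short distances, so it does not define a ground state, and
we have not computed the constant $\mu_0$. The identity (\ref{Pi}) has a
counterpart for any finite sum of harmonic multipoles, and it may be useful
for the rhombic lattices at lower fields.

\end{document}
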